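\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The caloron correspondence for non-compact fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected manifolds $X$ for which $G$-bundles with connection on $M\times X$ correspond to Fr\'echet gauge group bundles with connection and Higgs field on $M$. Let $G$ be connected, with a non-abelian maximal compact subgroup whose largest Coxeter number is $h$. The correspondence holds if and only if $H_i(X;\ZZ)$ is finitely generated for $i\le 2h-3$ and minimax for all $i$. The same condition, together with local contractibility of $\Diff(X)$, governs the correspondence for fibrations.
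\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The caloron correspondence goes back to Garland and Murray \cite{GM}, who viewed periodic instantons as monopoles for a loop group. Without the field equations it became a tool for studying loop group bundles and their characteristic classes \cite{MS,MV}. Hekmati, Murray and Vozzo \cite{HMV} then replaced the circle by any \emph{compact} connected manifold $X$ carrying a $G$-bundle $Q$. Their main theorem identifies families of such bundles, with connection, with Fr\'echet principal bundles with connection and Higgs field. The structure group is the gauge group $\cG$ of $Q$ for products and $\Aut(Q)$ for general fibrations.

Here we find what should replace compactness. The difficulty lies in the structure group. Transition functions can behave arbitrarily at infinity, so compactly supported automorphisms do not suffice, and the full group has no obvious charts. Neeb and Wagemann \cite{NW} made $C^\infty(X,G)$ a Lie group when $X$ is the product of $\RR^k$ and a compact manifold, or when the universal cover of $G$ is diffeomorphic to a vector space. See also \cite{GS}. We obtain a necessary and sufficient condition on the homology of $X$, for each connected $G$ and each $Q$. It is independent of $Q$ and depends on $G$ only through a Coxeter number. For example, over the complement of a dyadic solenoid in $S^4$ the correspondence for products holds for $SU(2)$ and fails for $SU(3)$. Sufficiency rests on the exponent theorems for spheres, whose bearing on mapping spaces out of $S^n[1/p]$ was found by Smrekar \cite{Sm}. Necessity rests on Miller's theorem and the nilpotence theorem.

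The main results, Theorems \ref{thm:prod} and \ref{thm:fib}, are stated in Section \ref{sec:desc}. In Section \ref{sec:con} we reduce the existence of charts on the structure group to a problem in homotopy theory, and in Section \ref{sec:conn} we show that these charts are exactly what the correspondence needs. Section \ref{sec:hom}, the main part of the argument, solves the homotopy problem for gauge groups. Section \ref{sec:ex} gives examples.

\section{Description of the correspondences}\label{sec:desc}

Fix a connected non-compact manifold $X$ of dimension $d$, second countable and without boundary. Fix also a connected finite-dimensional Lie group $G$, a $G$-bundle $Q\to X$ and a point $q_0\in Q$ over $x_0\in X$. Let $H$ be one of
\[
\Aut(Q),\qquad \cG,\qquad \Aut_0(Q),\qquad \cG_0 ,
\]
where the subscript indicates the \emph{framed} case, in which $q_0$ is fixed. Correspondingly, let $\fh$ be the Fr\'echet space of $G$-invariant vector fields on $Q$ which are arbitrary, vertical, zero at $q_0$, or vertical and zero at $q_0$. Taking $G$ trivial gives $\Aut(Q)=\Diff(X)$.

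As in \cite{HMV}, we compare two kinds of object over a manifold $M$.
\begin{itemize}
\item A \emph{family} is a $G$-bundle $\wt P\to Y$ over a fibre bundle $Y\to M$, isomorphic to $Q\to X$ over each point of $M$, with a connection $\wt A$ on $\wt P$ and an Ehresmann connection $a$ on $Y$. For $\cG$ and $\cG_0$ we take $Y=M\times X$ with its product connection, and all isomorphisms cover the identity of $X$. In the framed cases there is also a section of $\wt P\to M$ corresponding to $q_0$. It is $\wt A$-horizontal and its projection to $Y$ is $a$-horizontal.
\item A \emph{triple} is a principal $H$-bundle $P\to M$ with a connection $A$ and a Higgs field $\Phi$, that is, a smooth equivariant map from $P$ to the space of connections on $Q$.
\end{itemize}
The caloron transform sends a triple to $\wt P=P\times_HQ\to P\times_HX$, with $a$ induced by $A$ and
\begin{equation}\label{eq:tr}
\wt A_{(p,q)}(\xi,\zeta)=\Phi(p)_q\big(A_p(\xi)(q)+\zeta\big).
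\end{equation}

\begin{definition}
The group $H$ is \emph{admissible} if it has a Fr\'echet Lie group structure such that the action on $Q$ is smooth, the derivative of the action identifies the Lie algebra with $\fh$, and for every $M$ the transform is a bijection between isomorphism classes of triples and of families.

The \emph{correspondence for products holds} if $\cG$ is admissible. The \emph{correspondence for fibrations holds} if $\Aut(Q)$ and $\Diff(X)$ are admissible. The framed versions are defined using the framed groups.
\end{definition}

The group $\Diff(X)$ enters because the theorem of \cite{HMV} treats $a$ as a principal connection on the frame bundle of $Y$.

An abelian group is \emph{minimax} if it has a finitely generated subgroup whose quotient is a finite direct sum of Pr\"ufer groups $\ZZ/p^\infty$. Thus $\ZZ[1/6]$ is minimax, whereas $\QQ$ and $\bigoplus_p\ZZ/p$ are not.

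\begin{theorem}\label{thm:prod}
If a maximal compact subgroup of $G$ is abelian, the correspondences for products hold for all $X$ and $Q$. Otherwise let $h$ be the largest Coxeter number of a simple factor of this subgroup. Then the correspondence for products, framed or unframed, holds for $Q\to X$ if and only if
\begin{equation}\label{eq:H}
H_i(X;\ZZ)\text{ is finitely generated for }i\le 2h-3\text{ and minimax for all }i.
\end{equation}
\end{theorem}

We give $H$ the compact-open $C^\infty$ topology. Following Gleason and Palais \cite{GP}, the \emph{modified} topology of a topological group has as a basis the path components of its open sets. It is again a group topology, and it has the same continuous maps from locally path-connected spaces. We call a space locally contractible if each neighbourhood of a point contains a smaller one which contracts inside it.

\begin{theorem}\label{thm:fib}
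The correspondence for fibrations, framed or unframed, holds if and only if the correspondence for products holds and $\Diff(X)$ is locally contractible in the modified topology.
\end{theorem}

Whenever a correspondence holds it is an equivalence of categories. No growth condition is placed on $\wt A$ and no completeness condition on $a$. The condition on $\Diff(X)$ involves neither $G$ nor $Q$. It holds for interiors of compact manifolds, but we do not have a homological description of it.

\section{Construction of the structure groups}\label{sec:con}

We work with diffeological spaces \cite{IZ}. Subsets, products and spaces of smooth maps carry their standard diffeologies, and $\cong$ means diffeomorphic. For open subsets of Fr\'echet spaces this gives the usual smooth maps, and a subset is open as soon as its preimages under plots are open \cite[Chapter I]{KM}. A map $U\to H$ is a plot if $U\times Q\to Q$ is smooth. A Fr\'echet Lie group structure on $H$ is \emph{natural} if it has exactly these plots.

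Write $I=[0,1]$. Let $H_K$ be the subgroup acting as the identity over $K\subset X$, and let a subscript $e$ denote the identity path component with the modified topology. We ignore the gauge groups of the trivial group $G$. The aim of this section is the following reduction.

\begin{proposition}\label{prop:lie}
The following are equivalent.
\begin{enumerate}
\item $H$ has a natural Lie group structure.
\item $H$ is locally contractible in the modified topology.
\item[(T)] For every compact $K\subset X$ there is a compact $K'\supset K$ such that the inclusion $(H_{K'})_e\to H_K$ is null-homotopic.
\end{enumerate}
The Lie algebra of a natural structure is $\fh$.
\end{proposition}

Condition (T) is the same for a group and its framed version, since we may assume $x_0\in K$. The proof combines infinite repetition arguments in the manner of Mazur \cite{Maz} and Pe\l czy\'nski. A topological counterpart is the theorem of Dobrowolski and Toru\'nczyk \cite{DT}.

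\subsection{Homotopy equivalences and infinite products}

Let $s$ be the Fr\'echet space of rapidly decreasing sequences and put $E=s^\NN$. The following are isomorphic to $s$: the spaces $s\times s$ and $s\mathbin{\hat\otimes}s$, the smooth functions on $I$ or on a torus, and the smooth functions on $I$ flat at both ends. See \cite[\S29]{MeV}.

Call $F$ a \emph{factor} if $F\times F'\cong E$ for some diffeological space $F'$. Since $E\cong E^\NN\cong F^\NN\times F'^\NN$, we then have $F^\NN\times E\cong E$. Call $Z$ \emph{flexible} if its space $Z^I$ of smooth paths has two properties.
\begin{enumerate}
\item[(F1)] There are a factor $F_Z$ and a diffeomorphism $Z^I\cong Z\times F_Z$ with first component $\gamma\mapsto\gamma(0)$.
\item[(F2)] There are diffeomorphisms $\theta^\delta_t$ of $Z$, which together with their inverses are jointly smooth in $(\delta,t,z)\in Z^I\times I\times Z$, such that $\theta_0^\delta=\mathrm{id}$ and $\theta^\delta_1(\delta(0))=\delta(1)$.
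\end{enumerate}

\begin{lemma}\label{lem:swindle}
If $Z$ and $Z'$ are flexible and smoothly homotopy equivalent, then $Z\times E\cong Z'\times E$.
\end{lemma}

\begin{proof}
Let $f\colon Z\to Z'$ and $g\colon Z'\to Z$ be smooth homotopy inverses. Let $T$ be the space of sequences $(a_n,\alpha_n,b_n,\beta_n)_{n\ge1}$, where $\alpha_n$ is a path in $Z$ from $a_n$ to $g(b_n)$ and $\beta_n$ is a path in $Z'$ from $b_n$ to $f(a_{n+1})$.

The substitution $\alpha(t)\mapsto\theta_t^\delta(\alpha(t))$ moves the endpoint of a path along $\delta$, fixes its initial point, and is smoothly invertible. Apply it to $\alpha_n$, first with $\delta=g\circ\beta_n$ and then with the track of the homotopy from $gf(a_{n+1})$ to $a_{n+1}$. Now $\alpha_n$ runs from $a_n$ to $a_{n+1}$, and $\beta_n$ is any path ending at $f(a_{n+1})$. By (F1),
\[
T\cong Z\times F_Z^\NN\times F_{Z'}^\NN .
\]
On the other hand, (F1) for the reverse of $\alpha_1$ gives $T\cong F_Z\times T'$, where $T'$ is defined like $T$ with $Z$ and $Z'$ exchanged. So also $T\cong Z'\times F_Z^\NN\times F_{Z'}^\NN$. Multiply by $E$.
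\end{proof}

\begin{lemma}\label{lem:model}
Every countable simplicial complex is homotopy equivalent to a flexible open subset of $s$.
\end{lemma}

\begin{proof}
Place the vertices at standard basis vectors. For $x\in\ell^2$ with $\mu(x)=\sup x_i>0$ put $\sigma(x)=\{i:x_i\ge\mu(x)/2\}$. Let $O$ be the set of those $x$ for which $\sigma(x)$ is a simplex. It is open, since $\sigma(y)\subset\sigma(x)$ for $y$ near $x$. Normalising the vector $(\max(x_i-\mu(x)/2,0))_i$ to have sum one maps $Z=O\cap s$ to the complex. Straight line homotopies show that this map is a homotopy inverse of the inclusion.

Summing small multiples of bump functions gives a bounded smooth Lipschitz function $\rho\ge0$ on $\ell^2$ which is positive exactly on $O$. For $u\in C^\infty(I,s)\cong s$ the equation $x'=\rho(x)u(t)$ has a global flow on $\ell^2$, smooth in parameters. Points outside $O$ are stationary, so $O$ is invariant. The formula $x(t)=x(t_0)+\int_{t_0}^t\rho(x)u$ shows that the flow preserves $Z$ and is smooth there. So $\gamma\mapsto(\gamma(0),\gamma'/\rho(\gamma))$ gives (F1), and the flow for $u=\delta'/\rho(\delta)$ gives (F2).
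\end{proof}

\subsection{Paths of automorphisms}

Let $PH$ be the group of smooth paths in $H$ starting at $1$, with the compact-open $C^\infty$ topology of maps on $I\times Q$.

\begin{lemma}\label{lem:paths}
$PH$ is a factor, and the resulting projection $E\to PH$ has a section which is smooth and continuous.
\end{lemma}

\begin{proof}
Differentiation identifies $PH$ with the set of complete time-dependent fields in $C^\infty(I,\fh)$. An invariant field is complete exactly when its projection to $X$ is.

Choose a proper smooth function $f\colon X\to[2,\infty)$ and an embedding $\iota$ of $X$ in a torus $\mathbb T$. There are $\xi_1,\dots,\xi_l\in\fh$ and continuous linear maps $\lambda_i\colon\fh\to C^\infty(X)$ with $\xi=\sum\lambda_i(\xi)\xi_i$. Indeed every vector bundle is a summand of a trivial one, and in the framed cases we also use Hadamard's lemma at $x_0$. After rescaling by positive functions, $|\xi_if|\le1$.

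Let $W$ be the space of smooth maps $u(z,t,y)$ from $\RR\times I\times\mathbb T$ to $\RR^l$ which vanish for $z\le0$. Let $\cS\cong s$ be the space of those which decrease rapidly in $z$ with all derivatives. Define
\[
L\colon W\to C^\infty(I,\fh),\qquad L(u)_t=\sum u_i(f,t,\iota)\,\xi_i .
\]
Since $(f,\iota)$ is a closed embedding, $L$ has a continuous linear right inverse. Hence $W^c=L^{-1}(PH)\cong PH\times\ker L$. Also $\cS\subset W^c$, because $L(u)f$ is bounded for $u\in\cS$.

Exhaust $X$ by compact smooth domains $K_j$, and choose Sobolev Hilbert norms $\|\cdot\|_j$ on $C^\infty(I^2\times K_j)$ dominating the supremum norm. For $u\in W^c$ let $\phi_{t,t'}$ be the flow of $L(u)$ on $X$, and put
\[
g_n(u)=\sum_{j=1}^n\big(1+\|f\circ\phi\|_j^2\big).
\]
This function is smooth and continuous, increases with $n$, and is at least $n$. Trajectories meeting $K_n$ stay in $\{f<g_n(u)\}$. So if $u'=u$ for $z\le g_n(u)$, these are also the trajectories of $L(u')$ meeting $K_n$, and $g_n(u')=g_n(u)$ whenever $u'\in W^c$. Consider
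\[
T=\{(u_n)\in\cS^\NN: u_{n+1}=u_n\text{ for }z\le g_n(u_n)\}.
\]
Writing $u_{n+1}=u_n+w_n(z-g_n(u_n),\cdot)$ with $w_n\in\cS$ gives $T\cong\cS^\NN\cong E$.

By the property of $g_n$ just noted, a sequence in $T$ stabilises on bounded sets to some $u\in W^c$. Moreover, the sequences with limit $u$ are exactly those with $u_n=u$ for $z\le g_n(u)$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Writing
\[
u_n=\chi(z-g_n(u))\,u+w'_n(z-g_n(u),\cdot),\qquad w_n'\in\cS,
\]
gives $T\cong W^c\times\cS^\NN$. Thus $PH$ is a factor. For the section use the right inverse of $L$ and take all $w_n'=0$.
\end{proof}

\begin{lemma}\label{lem:absorb}
There is a diffeological space $H'$ with $H\cong H'\times E$.
\end{lemma}

\begin{proof}
Choose an infinite locally finite family of disjoint closed coordinate balls $D_j$ missing $x_0$. Trivialise $Q$ over them and take a segment $I_j\cong I$ in the interior of each.

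In the gauge cases let $\Gamma$ be the group of based paths in $G$, and put $\kappa_j(\psi)=\psi(0)^{-1}\psi|_{I_j}$. In the other cases let $\Gamma$ be the group of increasing diffeomorphisms of $I$. Let $\kappa_j(\psi)$ then be the normalised arc length function of the image of $I_j$, for a fixed metric on $X$. In both situations $\Gamma\cong s$, by $\gamma\mapsto\gamma^{-1}\gamma'$ or $\gamma\mapsto\gamma''/\gamma'$.

Each $\gamma\in\Gamma$ extends, smoothly in $\gamma$, to an element of $H$ supported over $D_j$. To see this, join $1$ to $\gamma$ by $\gamma(\tau t)$ or by $(1-\tau)t+\tau\gamma(t)$. Extend the generating field from $I_j$ using a continuous linear extension operator and a cutoff, and integrate. We obtain smooth maps $\kappa\colon H\to\Gamma^\NN$ and $\sigma\colon\Gamma^\NN\to H$ with $\kappa(\psi\sigma(\gamma))=\kappa(\psi)\gamma$. Hence $(\psi,\gamma)\mapsto\psi\sigma(\gamma)$ is a diffeomorphism $\kappa^{-1}(1)\times\Gamma^\NN\to H$.
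\end{proof}

\subsection{Approximation}\label{sec:approx}

Elements of $H$ are sections of a fibre bundle over $X$, namely $(Q\times Q)/G$ or $Q\times_GG$. Embed this bundle in $X\times\RR^k$ and let $R$ be a smooth fibrewise retraction of a neighbourhood onto it. Fix a complete metric on $X$.

Say that $y\in C^\infty(X,\RR^k)$ is \emph{close} to $\psi\in H$ if, for all $t\in I$, the section $R((1-t)\psi+ty)$ is defined and covers a local diffeomorphism of $X$ at pointwise distance less than $1$ from the map covered by $\psi$. This is a pointwise open condition on $1$-jets. These local diffeomorphisms are proper, hence coverings. Being homotopic to a diffeomorphism, they are diffeomorphisms. So the sections are automorphisms of $Q$.

Call a diffeological space \emph{good} if it is equipped with a separable metrisable topology in which plots are continuous and smooth continuous functions separate points from closed sets. Such a space has smooth partitions of unity \cite[16.10]{KM}, and so does its product with $I$.

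\begin{lemma}\label{lem:smooth}
Let $Z$ be good. Every continuous map $Z\to H$ is homotopic to a smooth continuous one, and smooth continuous maps which are homotopic are smoothly homotopic. If the given maps and homotopies lie in $H_K$, so do the new ones.
\end{lemma}

\begin{proof}
Let $F\colon Z\to H$ be continuous and let $(\mu_j)_{j\ge1}$ be a locally finite partition of unity on $X$ with compact supports. There are continuous $\delta_j\colon Z\to(0,\infty)$ such that a $C^1$ error less than $\delta_j(z)$ ensures closeness to $F(z)$ on $\operatorname{supp}\mu_j$. Using a smooth partition of unity on $Z$, form convex combinations $y_j(z)$ of values of $F$ with
\[
\|\mu_j(y_j(z)-F(z))\|_{C^1}<2^{-j}\min\{\delta_i(z):\operatorname{supp}\mu_i\cap\operatorname{supp}\mu_j\ne\emptyset\}.
\]
Then $y=\sum\mu_jy_j$ is close to $F$, and $R((1-t)F+ty)$ deforms $F$ to a smooth map. This deformation is smooth on any subset on which $F$ is smooth. Applying the construction on $Z\times I$ therefore proves the second claim. The last claim is clear from the formula.
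\end{proof}

We also need a local deformation. Given a compact $K$, choose a compactly supported smooth $\chi\colon X\to I$ equal to $1$ near $K$. On a neighbourhood $N$ of $1\in H$ the formula $c_t(\psi)=R(1+t\chi(\psi-1))$ defines a continuous map $c\colon N\to PH$. The homotopy
\begin{equation}\label{eq:def}
\psi\mapsto c_t(\psi)^{-1}\psi
\end{equation}
deforms $N$ into $H_K$. It fixes $H_{\operatorname{supp}\chi}$ and preserves the property of being the identity over any given set.

\begin{lemma}\label{lem:top}
The space $H_e$ is good. A subset of $H$ is open in the modified topology if and only if its preimages under plots are open.
\end{lemma}

\begin{proof}
Plots are continuous for the modified topology, and so is the smooth composite $\varepsilon\colon E\to PH\to H_e$ with the endpoint map. By Lemma \ref{lem:smooth} for a point, $\varepsilon$ is onto. So the first countable group $H_e$ is separable and metrisable. Sobolev seminorms give smooth bump functions with closed support in any open set of $H$. Restricting such a function to one path component of that set and extending by zero gives bump functions for the modified topology.

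A set with open preimages under plots has open preimage in $E$. By the continuous section in Lemma \ref{lem:paths}, it has open preimage in $PH$. So it suffices to show that the homomorphism $PH\to H_e$ is open at the identity. A basic neighbourhood $\mathcal U\subset PH$ imposes conditions over some compact $K$ only. Shrink $N$ so that $c(N)\subset\mathcal U$. If $\psi$ is joined to $1$ in $N$, then $c_1(\psi)^{-1}\psi$ is joined to $1$ through automorphisms which are the identity over $\{\chi=1\}$. By Lemma \ref{lem:smooth} this path $k_t$ can be taken smooth. Then $c_t(\psi)k_t$ lies in $\mathcal U$ and ends at $\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lie}}

By Lemma \ref{lem:top} a natural structure has the modified topology, so (1) implies (2).

Assume (2) and take $K$, $\chi$ and $N$ as above. Some modified neighbourhood of $1$ contracts in $N$, and it contains $(H_{K'})_e$ for a compact $K'\supset\operatorname{supp}\chi$. Composing the contraction with \eqref{eq:def} at $t=1$ proves (T).

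Assume (T). Together with \eqref{eq:def}, it shows that some open neighbourhood $U\subset H_e$ of $1$ contracts in $H_e$. By Lemma \ref{lem:smooth} it contracts smoothly, so $\varepsilon$ has a smooth section over $U$. The section is continuous by Lemma \ref{lem:top}. Thus $U$ is a retract of the open set $\varepsilon^{-1}(U)\subset E$. By the theorems of Dugundji and Hanner \cite{Hu}, $H_e$ is a separable absolute neighbourhood retract. It therefore has the homotopy type of a countable simplicial complex \cite[Theorem 1]{Mil}.

Lemma \ref{lem:model} gives a flexible open $Z\subset s$ homotopy equivalent to $H_e$. The equivalence can be made smooth, using Lemma \ref{lem:smooth} for maps and homotopies into $H_e$ and partitions of unity for those into $Z$. The group $H_e$ is flexible, with $F_{H_e}=PH$ and $\theta_t^\delta(\psi)=\delta(t)\delta(0)^{-1}\psi$. Lemmas \ref{lem:absorb} and \ref{lem:swindle} now give
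\[
H_e\cong H_e\times E\cong Z\times E,
\]
an open subset of a Fr\'echet space. Translate this chart to the other components. The group operations and the action on $Q$ preserve plots, so they are smooth. This proves (1).

It remains to show that the continuous linear map $T_1H\to\fh$ is bijective, for it is then an isomorphism by the open mapping theorem. Let $f$ be a proper smooth function on $X$, and let $\chi\in C_c^\infty(\RR)$ have $\chi(0)=1$. For $\xi\in\fh$, the time-one maps of the complete fields $t\chi(tf)\xi$ form a smooth curve with derivative $\xi$. This gives surjectivity.

For injectivity, let $\psi(t)$ be a smooth curve through $1$ with zero pointwise derivative at $t=0$. Its generating field has the form $tw(t)$. Let $k(t,\tau)$ be the time-one map of
\[
u\mapsto\chi\big((\tau-t^2)f\big)\,\tau u\,w(tu),\qquad u\in I.
\]
This field has compact support over $X$ if $\tau\neq t^2$, and it generates $\psi(tu)$ if $\tau=t^2$. So $k$ is a plot, with $k(t,0)=1$ and $k(t,t^2)=\psi(t)$. The chain rule gives $\psi'(0)=0$ in $T_1H$. \qed

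\section{The correspondence with connections and Higgs fields}\label{sec:conn}

The formulas of \cite{HMV} now carry over. The group $\Aut(Q)$ has no exponential map, since there are incomplete vector fields, so we give an argument which does not use one.

\begin{proposition}\label{prop:corr}
The group $H$ is admissible if and only if it has a natural Lie group structure. In that case the transform is an equivalence of categories.
\end{proposition}

\begin{proof}
Suppose $H$ has a natural structure. By homotopy invariance of $G$-bundles, any family is isomorphic to $U\times Q$ over small balls $U\subset M$. In the framed cases, after shrinking $U$, a smooth family of compactly supported automorphisms moves the framing to $q_0$. The transition maps are plots of $H$, hence smooth. So the isomorphisms $f\colon Q\to\wt P_m$ of the permitted kind form a principal $H$-bundle $P$, with $P\times_HQ=\wt P$. On both sides an isomorphism is locally a plot of $H$. This proves the equivalence without connections.

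Locally a connection on $P$ is a form $\alpha\in\Omega^1(U,\fh)$. Put
\[
\nu_{(m,q)}(\xi,\zeta)=\alpha_m(\xi)(q)+\zeta .
\]
This is a $G$-invariant projection of $T\wt P$ onto the tangents to the fibres of $\wt P\to M$. Changing the trivialisation by $\psi$ replaces $\alpha$ by $\ad(\psi^{-1})\alpha+\psi^{-1}d\psi$, for the connection and for $\nu$ alike. So for $\Aut(Q)$, connections correspond exactly to such projections. Likewise a Higgs field is a smooth family $\varphi$ of connection forms on the bundles $\wt P_m\to Y_m$.

Formula \eqref{eq:tr} says that $\wt A=\varphi\circ\nu$, and the horizontal spaces of $a$ are the images of $\ker\nu$. Conversely, given $(\wt A,a)$, let $\varphi$ be the fibrewise restriction of $\wt A$, and let $\ker\nu$ be the $\wt A$-horizontal lift of the horizontal spaces of $a$. These constructions are inverse, since $\wt A$ and $\varphi\circ\nu$ agree along the fibres and both vanish on $\ker\nu$. Explicitly,
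\[
\Phi(f)=f^*\wt A,\qquad A_f(\rho)(q)=f_*^{-1}\nu(\rho(q)).
\]
The values of $\alpha$ are vertical exactly when $a$ is the product connection. They vanish at $q_0$ exactly when the framing is tangent to $\ker\nu$, which is the condition imposed on framed families. This covers all four groups.

Conversely, let $H$ be admissible, and let $\psi\colon U\to H$ be a plot on a ball. Fix a connection $\varphi$ on $Q$. The triples on $U\times H$ with local data $(0,\varphi)$ and $(\psi^{-1}d\psi,\psi^*\varphi)$ have isomorphic transforms, so they are isomorphic. Thus $k^{-1}dk=\psi^{-1}d\psi$ for some map $k\colon U\to H$ which is smooth for the Lie structure. Then $\psi k^{-1}$ has zero pointwise derivative and is constant. Hence $\psi$ is smooth, and the structure is natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
By Propositions \ref{prop:lie} and \ref{prop:corr}, admissibility means local contractibility in the modified topology, and framings do not affect it. Suppose $\Diff(X)$ is admissible. A convex chart $U$ about $1$ has a smooth contraction. Lifting its tracks horizontally, for a fixed connection on $Q$, gives a smooth section $U\to\Aut(Q)$. So the preimage of $U$ in $\Aut(Q)$ is homeomorphic to $U\times\cG$ in the modified topologies. Hence $\Aut(Q)$ is admissible if and only if $\cG$ is.
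\end{proof}

\section{Gauge groups and the homology of the fibre}\label{sec:hom}

To prove Theorem \ref{thm:prod} we must decide when $\cG$ satisfies (T).

\subsection{Preliminaries}

Triangulate $X$ and let $K$ range over finite subcomplexes. We may test (T) on continuous gauge transformations. Indeed, let $K^+$ be a neighbourhood of $K$. For gauge transformations closeness is a $C^0$ condition. The construction in Lemma \ref{lem:smooth}, with smooth approximants in place of the values of $F$, therefore maps the continuous version of $\cG_{K^+}$ continuously to the smooth version of $\cG_K$. Both composites with the inclusions are homotopic to inclusions. \emph{In this section $\cG_K$ denotes the continuous version.}

Restriction to skeleta gives Federer's spectral sequence \cite{Fe}, natural in $K$:
\begin{equation}\label{eq:ss}
E_2^{i,j}=H^i(X,K;\pi_jG)\ \Longrightarrow\ \pi_{j-i}(\cG_K),\qquad d_t\colon E_t^{i,j}\to E_t^{i+t,j+t-1}.
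\end{equation}
The coefficients are constant because $G$ is connected. We use the abutment only for $j-i\ge1$, where the filtration is finite because $0\le i\le d$.

An inverse system of abelian groups indexed by $K$ is \emph{pro-zero} if for each $K$ the map from some $K'\supset K$ vanishes. This property passes to subquotients and extensions.

Unless stated otherwise, a maximal compact subgroup of $G$ is non-abelian, and we put $r=2h-1$. By Serre \cite{Se}, the universal cover $\wt G$ receives a rational equivalence from a product of odd spheres $\prod S^{n_a}$, with $n_a\ge3$ and $\max n_a=r$. This map is a $p$-local equivalence for large $p$. In particular $\pi_rG$ is infinite, and $\pi_jG$ is finite for $j>r$.

Condition \eqref{eq:H} is equivalent to the conjunction of:
\begin{enumerate}
\item[(a)] $H_*(X;\ZZ[1/m])$ is finitely generated over $\ZZ[1/m]$ for some $m\ge1$;
\item[(b)] $H_*(X;\FF_p)$ is finite for every prime $p$;
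\item[(c)] $H_i(X;\ZZ)$ is finitely generated for $i\le r-2$.
\end{enumerate}
Minimax homology clearly gives (a) and (b). Conversely, let $A=H_i(X;\ZZ)$. By (a) there is a finitely generated $F\subset A$ such that $A/F$ is $m$-power torsion. By (b) the group $A[p]$ is finite, and hence so is $(A/F)[p]$. Thus $A/F$ is a finite sum of finite cyclic and Pr\"ufer groups, and $A$ is minimax.

\subsection{Sufficiency}

\begin{lemma}\label{lem:vanish}
Assume {\rm(a), (b), (c)} and fix an integer $e\ge1$. For each $K$ there is $K'\supset K$ such that $H^j(X,K';A)\to H^j(X,K;A)$ is zero in all of the following cases:
\begin{enumerate}
\item $j\le r-2$ and $A$ is any abelian group;
\item $A$ is any $\ZZ[1/m]$-module;
\item $A$ is any abelian group with $eA=0$;
\item $j=r-1$ and $A=\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a principal ideal domain. If $H_j(X;\Lambda)$ is finitely generated, so is $H_j(X,K;\Lambda)$. The latter then maps to zero in $H_j(X,K';\Lambda)$ once $K'$ contains chains representing its generators. If this applies in degrees $j$ and $j-1$, the universal coefficient sequence shows that two enlargements of $K$ suffice for all $\Lambda$-modules $A$ at once. This proves (1), (2), and (3) for prime $e$. The general case of (3) follows by filtering $A$, with length depending only on $e$. In (4) the Ext term is treated in the same way, and the Hom term embeds in $H^{r-1}(X,K;\QQ)$.
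\end{proof}

We use the exponent theorem in the following form, where $\langle n\rangle$ denotes the $n$-connected cover. \emph{For odd $n\ge3$ and every prime $p$, some $p^k$-th power map is null-homotopic on the $p$-localisation of $\Omega^{n-1}(S^n\langle n\rangle)$.} The James--Toda factorisation of a power map of $\Omega^3S^n$ through $\Omega S^{n-2}$ reduces this to $n=3$, which is in \cite{Sel,Co}. See \cite{CMN,Nei}. The passage from spheres to $G$ below follows Long's idea for finite $H$-spaces \cite{Lo}.

\begin{lemma}\label{lem:exp}
Given $m\geq 1$ and $j\ge r-1$, there is $e\ge1$ with the following property. For every simply connected, locally path-connected pointed space $Z$, the group $[Z,\Omega^jG]_*$ is the direct sum of a $\ZZ[1/m]$-module and a group killed by $e$.
\end{lemma}

\begin{proof}
Let $\mu_k$ be the $k$-th power map of $\wt G$. In the convolution algebra of linear endomorphisms of $H^*(\wt G;\FF_p)$ write $\mathrm{id}=1+J$, where $J$ is the projection to positive degrees. Then
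\[
\mu_{p^l}^*=(1+J)^{*p^l}=1+J^{*p^l},
\]
and the last term vanishes for $p^l>\dim G$. By induction on the order of a finite abelian group $A$, some power map therefore kills $\wt H^*(\wt G;A)$.

The homotopy fibre of $\prod S^{n_a}\to\wt G$ has finite homotopy groups. Each obstruction to lifting through its Moore--Postnikov tower is killed by precomposing with a power map, and there are finitely many obstructions. So some $\mu_k$ factors through $\prod S^{n_a}$ up to homotopy.

Let $U=\Omega^j(G\langle j+1\rangle)$, the universal cover of the identity component of $\Omega^jG$. Its $k$-th power map factors by loop maps through $\prod\Omega^j(S^{n_a}\langle j+1\rangle)$. Since $j\ge n_a-1$, the exponent theorem shows that a power map is null on each localisation $U_{(p)}$. The homotopy groups of $U$ are finite, so
\[
U\simeq U[1/m]\times\prod_{p\mid m}U_{(p)}
\]
as $H$-spaces of CW homotopy type. The $m$-th power map is a homotopy equivalence of the first factor. Finally $[Z,\Omega^jG]_*=[Z,U]_*$ by covering space theory.
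\end{proof}

\begin{proposition}\label{prop:suff}
Conditions {\rm(a), (b), (c)} imply {\rm(T)}. If a maximal compact subgroup of $G$ is abelian, {\rm(T)} always holds.
\end{proposition}

\begin{proof}
The groups $\pi_1\cG_K$ form a pro-zero system. Indeed, by \eqref{eq:ss} it is enough to consider $H^i(X,K;\pi_{i+1}G)$, and Lemma \ref{lem:vanish} covers every $i$.

Choose $e$ as in Lemma \ref{lem:exp} for all $j$ with $r-1\le j\le d$. Given a non-empty $K$, use Lemma \ref{lem:vanish} repeatedly to choose $K=K_0\subset K_1\subset\dots\subset K_d$. Then choose $K'\supset K_d$ so that $\pi_1\cG_{K'}\to\pi_1\cG_{K_d}$ is zero. By \eqref{eq:def}, the group $(\cG_{K_d})_e$ is semi-locally simply connected. So it has a universal cover $Z$, and the inclusion of $(\cG_{K'})_e$ lifts to $Z$. It suffices to show that $Z\to\cG_K$ is null-homotopic.

As $Z$ is metrisable, we may regard this map as a section of the bundle of groups $Q\times_G\Map_*(Z,G)$ over $X$. The section is the identity over $K_d$. The homotopy groups of the fibre are $A_j=[Z,\Omega^jG]_*$, and they form constant coefficient systems. Since $X$ is connected, the section lies in the identity components of the fibres, so we can deform it to the identity on the vertices.

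Suppose it is the identity on $X^{(j-1)}\cup K_{d-j+1}$. The next obstruction lies in $H^j(X,K_{d-j+1};A_j)$. By Lemmas \ref{lem:vanish} and \ref{lem:exp} it maps to zero in $H^j(X,K_{d-j};A_j)$. So the section can be deformed, relative to $K_{d-j}$, to the identity on $X^{(j)}\cup K_{d-j}$. At $j=d$ we have the required null-homotopy.

In the abelian case $\pi_jG=0$ for $j\ge2$. Then $\pi_1\cG_K=0$ for non-empty $K$ and $A_j=0$ for $j\ge1$, so the argument needs no hypothesis on $X$.
\end{proof}

\subsection{Detecting homology modulo $p$}

For the converse we must show that maps into the fixed group $G$ detect homology in every degree. Fix a prime $p$. Let $K(n)$, $0\le n\le\infty$, be the Morava $K$-theories, with $K(\infty)=H\FF_p$. The \emph{type} of a non-zero finite $p$-local spectrum $V$ is the least $n$ with $K(n)_*V\ne0$, and all finite types occur. We use three theorems of Hopkins and Smith \cite[Theorems 3, 7, 9]{HS}.
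\begin{itemize}
\item A homotopy class in a $p$-local ring spectrum is nilpotent if its $K(n)$-Hurewicz image vanishes for all $0\le n\le\infty$.
\item Every non-zero thick subcategory of finite $p$-local spectra consists of $0$ and the spectra of type at least $n$, for some $n$.
\item A finite spectrum of type $n\ge1$ has a self-map of positive degree whose cofibre has type $n+1$.
\end{itemize}

Write $S$ for the sphere spectrum and $D$ for Spanier--Whitehead duality. If the cells of a spectrum $Z$ lie in a bounded range of dimensions, then $\Sigma^jZ$ is a space for large $j$. Maps between two such spectra desuspend uniquely for large $j$, by Freudenthal's theorem. So
\[
\GG(Z)=\prod_j[\Sigma^jZ,G]_*\Big/\bigoplus_j[\Sigma^jZ,G]_*
\]
defines a functor which takes cofibre sequences to exact sequences.

\begin{lemma}\label{lem:nonnull}
If $V$ is a non-zero finite $p$-torsion spectrum, then $\GG(V)\ne0$.
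\end{lemma}

\begin{proof}
Otherwise the non-zero finite $p$-torsion spectra killed by $\GG$ are those of type at least $n+1$, for some $n\ge0$. A simply connected finite complex with non-zero reduced mod $p$ homology has $p$-torsion in infinitely many homotopy groups \cite{MN}. Applied to $\wt G$, this gives $\GG(S/p)\neq0$, so $n\ge1$.

Take a finite complex $F$ of type $n$ and a map $v\colon\Sigma^lF\to F$, $l>0$, with cofibre of type $n+1$. After enough suspensions, $v$ induces a weak equivalence $A\to\Omega^lA$, where $A=\Map_*(F,G)$. So $A$ is an infinite loop space, as in Bousfield's work \cite{Bo}. Its homotopy groups are finite $p$-groups. Miller's theorem \cite{Mi} says that $\Map_*(B\ZZ/p,G)$ is weakly contractible, and hence so is $\Map_*(B\ZZ/p,A)$. The identity component of $A$ is thus $B\ZZ/p$-null and $p$-complete.

McGibbon \cite{McG} proved that a connected infinite loop space with torsion fundamental group becomes contractible after $B\ZZ/p$-nullification followed by $p$-completion. So the identity component of $A$ is weakly contractible. Hence $\GG(F)=0$, contradicting the choice of $n$.
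\end{proof}

\begin{lemma}\label{lem:detect}
Let $N$ be a finite-dimensional pointed CW complex. If $\pi_j\Map_*(N,G)$ is countable for all large $j$, then $H_*(N;\FF_p)$ is finite.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ be the largest degree in which $\wt H^i(N;\FF_p)$ is infinite, hence uncountable. The Atiyah--Hirzebruch spectral sequence shows that stable maps $N\to\Sigma^iS/p$ realise a subgroup of finite index in it. Put $W=\Sigma^{-i}N\wedge D(S/p)$. The maps $W\to S$ which vanish in mod $p$ homology then form a subgroup of uncountable index in $[W,S]$.

Choose a finite skeleton $J$ of $H\FF_p$ so large that $\pi_0J=\FF_p$ and $\pi_0(J\wedge W)\to H_0(W;\FF_p)$ is onto. Let $w\colon DJ\to S$ be dual to the unit. If $f\colon W\to S$ is non-zero in mod $p$ homology, some element of $\pi_0(J\wedge W)$ maps to the unit of $\pi_0J$. By duality, \emph{$w$ factors through every such $f$}.

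Let $c\colon S\to C$ be the cofibre of $w$. For large $n$, including $\infty$, the Atiyah--Hirzebruch spectral sequence for $K(n)_*J$ collapses. So $K(n)_*w$ is onto and $K(n)_*c=0$. Take $V$ of sufficiently high type. The class $1\wedge c$ in the ring spectrum $\End(V)\wedge\bigvee_{k\ge0}C^{\wedge k}$ has zero Hurewicz image for every $K(n)$, so it is nilpotent. This says that $V\to V\wedge C^{\wedge k}$ is null for some $k$.

By Lemma \ref{lem:nonnull}, one of the maps
\[
\GG(V\wedge C^{\wedge k})\to\dots\to\GG(V\wedge C)\to\GG(V)
\]
is not onto. By exactness there is a finite spectrum $Z$ such that $\GG(Z)\to\GG(Z\wedge DJ)$ is non-zero. So for arbitrarily large $j$ there is $\alpha\colon\Sigma^jZ\to G$ with $\alpha\circ(1\wedge w)$ essential. Consider the homomorphism
\[
[W,S]\to[\Sigma^jZ\wedge W,G]_*=[\Sigma^{j-i}Z\wedge D(S/p),\Map_*(N,G)]_*,
\]
given by $f\mapsto\alpha\circ(1\wedge f)$. Every $f$ in its kernel vanishes in mod $p$ homology, so its image is uncountable. But $Z\wedge D(S/p)$ is finite, so by hypothesis the target is countable for large $j$. This is a contradiction.
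\end{proof}

The next lemma will remove the twisting by $Q$. A local system of spectra on $B$ is a functor from the fundamental $\infty$-groupoid of $B$ to spectra, and $S_B$ denotes the constant system with value $S$.

\begin{lemma}\label{lem:unip}
Let $\xi$ be a local system of finite spectra on a simply connected finite complex $B$. If $V$ is a finite $p$-torsion spectrum of sufficiently high type, then $V\wedge\xi$ lies in the thick subcategory generated by $S_B$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the localising subcategory generated by $S_B$. It contains all constant systems. Let the fibre of $\xi$ have cells in dimensions $[a,b]$. We claim that $K(n)\wedge\xi\in\mathcal N$ whenever $2p^n-2>b-a+\dim B$, including $n=\infty$.

It suffices to prove this for the connective cover $k(n)$, since $K(n)$ is a telescope of its desuspensions. This cover is an associative ring spectrum \cite{An} with homotopy $\FF_p[v_n]$, where $|v_n|=2p^n-2$, and $k(\infty)=H\FF_p$. A $k(n)$-module with finitely many cells, all in dimensions $[a,b+\dim B]$, is free. Indeed each attaching map is, for degree reasons, an $\FF_p$-linear combination of generators.

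Let $\mu$ be a local system of finite free $k(n)$-modules with generators in degrees $[a',b]$, where $a'\ge a$. Then $\operatorname{colim}_B\mu$ is free. Since $B$ is simply connected, it has the same $\pi_{a'}$ as the fibre. Projecting onto the generators of degree $a'$ gives a map from $\mu$ to a constant system. The homotopy fibre of this map is a system of free modules with generators in degrees $[a'+1,b]$. The claim follows by induction.

Take $V$ of type so high that the claim applies whenever $K(n)_*V\ne0$, and put $\eta=V\wedge\xi$. Then $K(n)\wedge\eta\in\mathcal N$ for all $n$. As $B$ is finite, $S_B$ and $\eta$ are compact objects. In particular the localisation $L$ with kernel $\mathcal N$ preserves colimits. Writing $F$ for the mapping spectrum, the $p$-local ring spectrum $R=\End(L\eta)=F(\eta,L\eta)$ satisfies
\[
K(n)\wedge R=F\big(\eta,L(K(n)\wedge\eta)\big)=0\qquad(0\le n\le\infty).
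\]
Its unit is therefore nilpotent, so $L\eta=0$ and $\eta\in\mathcal N$. A compact object in the localising subcategory generated by a compact object lies in the thick subcategory generated by that object \cite{Ne}.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
Condition {\rm(T)} for $\cG$ implies {\rm(a), (b)} and {\rm(c)}.
\end{proposition}

\begin{proof}
By (T) there is $K'$ such that $\pi_j\cG_{K'}\to\pi_j\cG$ is zero for all $j\ge1$. So $\pi_j\cG$ embeds in $\pi_j$ of the gauge group over the finite complex $K'$, and is countable.

\emph{Proof of} (b). The bundle $Q$ is pulled back from a bundle $Q_B$ over a simply connected finite skeleton $B$ of $BG$. For a local system $\zeta$ of finite pointed complexes on $B$, let $T(\zeta)$ be the space of fibrewise pointed maps from its pullback over $X$ to $Q\times_GG$. The functor $T$ takes cofibre sequences to fibre sequences. So the property that $\pi_jT(\zeta)$ is countable for all large $j$ defines a thick subcategory of the Spanier--Whitehead category of such systems. Since $B$ is finite, Freudenthal's theorem identifies that category with a full subcategory of local systems of spectra.

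The property holds for the constant system $S^0$, because $T(S^0)=\cG$. By Lemma \ref{lem:unip} it holds for the fibrewise smash product $\zeta=V\wedge(Q_B)_+$, for some finite complex $V$ with $\wt H_*(V;\FF_p)\neq0$. The pullback of $Q\times_GG$ to $Q$ is trivial, so
\[
T(\zeta)=\Map_*(V\wedge Q_+,G).
\]
Lemma \ref{lem:detect} and the K\"unneth formula show that $H_*(Q;\FF_p)$ is finite. The Serre spectral sequence of $Q\to X\to BG$ then gives (b).

\emph{Proof of} (c). By (b), the cohomology of $X$ with finite coefficients is finite. Suppose $H^i(X;\ZZ)$ is uncountable for some $i\le r-1$, and take the least such $i$. In \eqref{eq:ss} with $K=\emptyset$, the group $E_2^{i,r}$ is uncountable. Differentials entering it start in smaller cohomological degree, so have countable image. Differentials leaving it land in rows $j>r$, which are finite. So $\pi_{r-i}\cG$ is uncountable, a contradiction. Now if $H_i(X;\ZZ)$ is not finitely generated, one of $H^i(X;\ZZ)$ and $H^{i+1}(X;\ZZ)$ is uncountable \cite[Proposition 3F.12]{Ha}. This proves (c).

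\emph{Proof of} (a). For odd $p$, odd $n\ge3$ and $0<k<4p-6$, the $p$-primary part of $\pi_{n+k}S^n$ is $\ZZ/p$ if $k=2p-3$ and is zero otherwise \cite{Se}. Put $j_p=r+2p-3$. There is $p_0$ such that, for $p\ge p_0$ and $|j-j_p|\le d$, we have $j>r$ and the $p$-primary part of $\pi_jG$ is elementary abelian. This part is non-zero for $j=j_p$ and zero for $j_p<j\le j_p+d$.

We claim that $\prod_{p\ge p_0}H^i(X,K;\FF_p)$ is pro-zero for every $i$. Take the $p$-primary part of \eqref{eq:ss} at position $(i,j_p)$, and form the product over $p\ge p_0$. No non-zero differentials leave this position. By induction on $i$, those which enter come from pro-zero systems. The $E_\infty$ term is a subquotient of $\prod_p\pi_{j_p-i}\cG_K$, which is pro-zero because (T) kills all positive homotopy groups at once. So the $E_2$ term is pro-zero, and the claim follows.

Dually, for each $K$ there is $K'$ such that $H_*(X,K;\FF_p)\to H_*(X,K';\FF_p)$ is zero for all $p\ge p_0$. By the exact sequences of the pairs, $H_*(K';\FF_p)$ maps onto $H_*(X;\FF_p)$, and every class in $H_*(K;\FF_p)$ which dies in $X$ dies in $K'$. Hence for every sufficiently large finite subcomplex $L$ there is $L'$ with
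\[
\operatorname{im}\big(H_*(L;\FF_p)\to H_*(L';\FF_p)\big)\xrightarrow{\ \sim\ }H_*(X;\FF_p)\qquad(p\ge p_0).
\]
Choose $m$ divisible by the primes below $p_0$ such that, for $\Lambda=\ZZ[1/m]$, the source, target and cokernel of $H_*(L;\Lambda)\to H_*(L';\Lambda)$ are free. Let $F$ be the image, regarded as a complex with zero differential. A choice of cycles gives a chain map $F\to C_*(X;\Lambda)$ which is a homology isomorphism modulo every $p\nmid m$.

This map is also a rational homology isomorphism. It is injective on homology, because its kernel lies in $pF$ for all $p\nmid m$. The rank of $F$ equals $\dim H_*(X;\FF_p)$ for large $p$, so it is independent of $L$. It bounds the rank of $H_*(L;\QQ)\to H_*(X;\QQ)$, and letting $L$ grow gives $\dim H_*(X;\QQ)\le\operatorname{rank}F$. The mapping cone is thus acyclic rationally and modulo every prime of $\Lambda$, so it is acyclic. Therefore $H_*(X;\Lambda)=F$, which proves (a).
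\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
By Propositions \ref{prop:lie} and \ref{prop:corr}, each correspondence for products holds exactly when $\cG$ satisfies (T). Apply Propositions \ref{prop:suff} and \ref{prop:nec}.
\end{proof}

\section{Examples}\label{sec:ex}

Suppose first that $X$ is the interior of a compact manifold. Its end has the form $N\times[0,\infty)$, over which $Q$ is pulled back from $N$. Let $K$ be the complement of $N\times(b,\infty)$, where $b>0$. Conjugating by translation through $\tau$, and extending by the identity, contracts $H_K$ as $\tau\to\infty$. So (T) holds, and \emph{all four correspondences of \cite{HMV} extend to $X$}. This includes $X=\RR^d$ and the total space of any vector bundle over a closed connected manifold.

At the other extreme, \eqref{eq:H} always requires $H_1(X;\ZZ)$ to be finitely generated. So for a surface $X$ and compact non-abelian $G$, each of the four correspondences holds exactly when $X$ has finite type.

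Finally, let $X$ be the complement in $S^n$, $n\ge3$, of the solenoid defined by integers $a_1,a_2,\ldots\ge2$. By Alexander duality its only non-zero reduced homology group is $H_{n-2}(X;\ZZ)$. This is the subgroup of $\QQ$ generated by the numbers $1/(a_1\cdots a_k)$, and it is never finitely generated. For compact non-abelian $G$, the correspondence for products therefore holds if and only if
\[
n\ge 2h\quad\text{and only finitely many primes divide the numbers }a_k .
\]
For the dyadic solenoid the condition is $n\ge 2k$ when $G=SU(k)$, and $n\ge60$ when $G=E_8$.

\end{document}
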